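\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Seg}{\mathsf{Seg}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Nec}{\mathsf{Nec}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
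\newcommand{\op}{\mathrm{op}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\title{Transposing structure across the periodic table\\ of higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Structured bicategories are most easily built by transposing structure from a
  double category, and weak $n$-categories can be built likewise from
  $(n-1)$-categories internal to $\Cat$. We determine how far this method
  reaches. For $n \ge 2$, it produces every $k$-tuply monoidal weak
  $n$-category if and only if either $n+k \le 4$, or $n \le 3$ and $k \ge n+2$.
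  In these cases transposition is a localization, so it also recovers all
  functors and their higher equivalences. The theorem follows from an exact
  criterion that applies to any algebraic structure and to $m$-categories
  internal to weak $r$-categories. Already for $m=1$, the answer for general
  $r$ is governed by the vanishing of homotopy groups of spheres.
\end{abstract}

\section{Introduction}

The price of working with weak higher categories is coherence. To exhibit a
symmetric monoidal bicategory directly, one must supply a pentagonator, two
hexagonators, a syllepsis, and several other modifications, and then verify a
long list of equations among them. One dimension higher, a direct verification
is rarely attempted.

Double categories offer a way around this. A symmetric monoidal double category
is little more than a pair of symmetric monoidal categories. When its
constraints have companions, they can be \emph{transposed} from the strict
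direction to the weak one, and the higher coherence then comes from the
uniqueness of companions. Garner and Gurski constructed tricategories in this
way \cite{GG09}, and Shulman constructed symmetric monoidal bicategories
\cite{Shu10,HS19}. Patterson extended the method to natural transformations and
adjunctions, used it to obtain cartesian bicategories, and raised the prospect
of treating other intricate structures similarly \cite{Pat24}.

Higher-dimensional versions were envisaged from the start. Shulman proposed that
an \emph{$(m \times r)$-category}, meaning an $m$-category internal to
$r$-categories, should have an underlying $(m+r)$-category \cite{Shu10}. Douglas
and Henriques encode symmetric monoidal tricategories by structures internal to
symmetric monoidal categories \cite{DH12}, and Haugseng has carried out the
passage in all dimensions using Segal objects \cite{Hau18}.

All of these results go in one direction. They do not say how much is lost by
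relying on them. Shulman cautions that his method is not universally applicable,
but when no suitable double category presents itself, is that only for want of
ingenuity? When a theorem is proved for transposed structures, has it been
proved in general?

We answer these questions throughout the periodic table of $k$-tuply monoidal
$n$-categories \cite{BD95}. Call transposition \emph{exhaustive} for a kind of
structure if every higher category with that structure arises, up to
equivalence, from an internal higher category with the same structure. For
$(n-1)$-categories internal to $\Cat$, where all coherence is of the
two-dimensional kind, transposition is exhaustive in exactly the positions
marked below (Corollary~\ref{cor:table}).
\begin{center}
\begin{tabular}{l|cccc}
  & $n=2$ & $n=3$ & $n=4$ & $n \ge 5$ \\ \hline
  $k=0$ & \checkmark & \checkmark & \checkmark & -- \\
  $k=1$ & \checkmark & \checkmark & -- & -- \\
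  $k=2$ & \checkmark & -- & -- & -- \\
  $k=3$ & -- & -- & -- & -- \\
  $k=4$ & \checkmark & -- & -- & -- \\
  $5 \le k \le \infty$ & \checkmark & \checkmark & -- & --
\end{tabular}
\end{center}
In particular:
\begin{itemize}[noitemsep]
  \item every braided or symmetric monoidal bicategory comes from a braided or
    symmetric monoidal double category;
  \item every monoidal or symmetric monoidal tricategory comes from a monoidal
    or symmetric monoidal 2-category internal to $\Cat$;
  \item every weak 4-category comes from a 3-category internal to $\Cat$;
  \item the corresponding statements are false for braided monoidal
    tricategories, for symmetric monoidal 4-categories, and for 5-categories.
\end{itemize}
For $n+k \le 3$, exhaustiveness can be read off from classical strictification
theorems \cite{GPS95}, and the failure at $(n,k)=(2,3)$ is the Eckmann--Hilton
argument. We know of no earlier treatment of the remaining positions.

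The table is an instance of a criterion valid for every algebraic theory and all
$m,r \ge 1$ (Theorem~\ref{thm:criterion}). Transposition is exhaustive precisely
when certain homotopy groups of freely generated structures vanish. Whenever it
is exhaustive, it is also a localization of $\infty$-categories, so the internal
structures present the entire homotopy theory. For bicategories the criterion is
very simple: a structure can always be obtained from a double category if and
only if its spaces of operations have trivial $\pi_2$
(Corollary~\ref{cor:m-one}). For monoidal structure, we evaluate the criterion
for all $m$, $r$, and $k$, apart from one range with $m=2$ and $r \ge 2$ where we
prove only a necessary condition (Theorem~\ref{thm:classification}).

The positive results rest on the asphericity of spaces of planar and symmetric
string diagrams (Theorem~\ref{thm:coherence}). The negative results have two
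sources. The first is a Whitehead product, as in Simpson's proof that strict
3-groupoids do not model all 3-types \cite{Sim98}. The second is of another
nature. In a symmetric monoidal category, 2-cells supported on disjoint tensor
factors pass through each other, while overlapping ones must braid. Four 2-cells
overlapping in a cycle therefore move in the complement of a hyperplane
arrangement, and that complement is not aspherical
(Proposition~\ref{prop:cycle}).

Three comments delimit the results. First, we use the homotopy-coherent
definitions of weak $n$-categories and their monoidal structures. For monoidal
bicategories these have been compared with the algebraic definitions by Stenzel
\cite{Ste26}. Second, all constraints of an internal higher category are
invertible and lie in the strict direction, as they do in a pseudo double
category. We do not treat the looser internal bicategories also considered in
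\cite{DH12}, nor the lax structures of \cite{Pat24}. Third, our negative results
concern transposition, which discards strict arrows. They do not bear on other
economical models, such as Paoli's weakly globular $n$-fold categories
\cite{Pao19}, where one takes quotients instead, or the semi-strict 4-categories
studied by Bourke and Lobbia \cite{BL26}.

\paragraph{Outline.} In Section~\ref{sec:internal} we define transposition and
describe the internal structures lying over a given higher category. In
Section~\ref{sec:criterion} we prove the criterion and apply it to bicategories.
Section~\ref{sec:diagrams} establishes the asphericity needed for the positive
results. Section~\ref{sec:monoidal} constructs the obstructions and completes
the classification. An argument about positive braids is deferred to
Appendix~\ref{sec:braids}.

\paragraph{Conventions.} We work with $\infty$-categories as in \cite{HA}, and
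limits and colimits of spaces are homotopy limits and colimits. A \emph{$t$-type}
is a space with $\pi_i=0$ for $i>t$ at all base points, and $\tau_{\le t}$ is
Postnikov truncation. A \emph{$(t+1,1)$-category} is an $\infty$-category whose
mapping spaces are $t$-types. The classifying space of $\cC$ is $|\cC|$, taken in
a larger universe when necessary. The space of ordered configurations of $q$
points in $\R^k$ is $\Conf_q(\R^k)$. For $1 \le k \le \infty$, ``$k$-tuply
monoidal'' means an $E_k$-algebra for the cartesian product. By convention,
$k=0$ means no additional structure.

\section{Internal higher categories}
\label{sec:internal}

This section sets up the structures being compared. Its main point is that an
internal higher category with invertible strict arrows amounts to a higher
category together with a suitably truncated supply of lower cells.

\subsection{Segal objects}

Let $\cC$ be an $\infty$-category with finite limits. An \emph{$n$-fold Segal
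object} in $\cC$ is a functor $X\colon (\Delta^\op)^n \to \cC$ that satisfies the
Segal condition in each variable and for which each
$X_{p_1,\dots,p_{i-1},0,\bullet,\dots,\bullet}$ is constant. These form an
$\infty$-category $\Seg_n(\cC)$, written $\Seg_n$ when $\cC$ is spaces.

The object of \emph{$j$-cells} is $c_jX = X_{1,\dots,1,0,\dots,0}$, with $j$ ones.
The objects of \emph{boundaries} are $\partial_0X=1$ and
$\partial_{j+1}X = c_jX \times_{\partial_jX} c_jX$. Every value of $X$ is a finite
limit of the objects $c_jX$. For $X \in \Seg_n$ and $b \in \partial_jX$, we write
$X(b) \in \Seg_{n-j}$ for the iterated hom, that is, the fiber of
$X_{1,\dots,1,\bullet,\dots,\bullet} \to \partial_jX$ at $b$. Its space of objects
is written $c_jX(b)$.

\begin{construction}[Changing the skeleton]
  For $d \le n$, let $u_d\colon \Seg_n(\cC) \to \Seg_d(\cC)$ set the last $n-d$
  variables to zero. Its left adjoint is constant extension, which we leave
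  implicit. It also has a right adjoint $\cosk$, which it suffices to describe
  for $d=n-1$. If $n=1$, put $(\cosk Y)_p = Y^{p+1}$. If $n>1$, obtain
  $(\cosk Y)_{p,\bullet}$ recursively by applying $\cosk$ to $Y_{p,\bullet}$,
  viewed as a Segal object in the slice $\cC_{/Y_0^{p+1}}$. The construction
  commutes with finite limits and base change, so the result is a Segal object.
  The same recursion gives the adjunction and the equivalences
  \begin{equation} \label{eq:cosk}
    u_d\cosk Y \simeq Y, \qquad
    c_j\cosk Y \simeq \partial_j\cosk Y \quad (j>d).
  \end{equation}
  Given $X \in \Seg_n(\cC)$ and a map $F \to u_dX$, put
  \[
    X|F = X \times_{\cosk u_dX} \cosk F.
  \]
  This has skeleton $F$, and its higher cells are the cells of $X$ with a lift of
  their $d$-dimensional boundary to $F$.
\end{construction}

\begin{definition}[Cover]
  A map $f\colon X \to Y$ in $\Seg_n$ is \emph{$j$-surjective} if
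  $c_jX(b) \to c_jY(fb)$ is surjective on components for every
  $b \in \partial_jX$. It is a \emph{cover} if it is $j$-surjective for all
  $j \le n$.
\end{definition}

Covers are closed under composition. Lifting one cell at a time shows that a
cover is surjective on the components of each $\partial_j$. Hence, if $f$ and
$gf$ are covers, so is $g$.

An $(\infty,n)$-category is a complete $n$-fold Segal space. We use the following
standard facts \cite{Rez01,Lur09,GH15,Hau18}. The inclusion of the complete
objects has a left adjoint $L$ preserving finite products. The unit $X \to LX$ is
surjective on components of objects and induces $L(X(x,y)) \simeq (LX)(x,y)$. A
map of complete objects is an equivalence if it is surjective on components of
objects and an equivalence on homs. Induction on dimension now gives:

\begin{lemma}[Completion] \label{lem:completion}
  \leavevmode
  \begin{enumerate}[(a),nosep]
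    \item The unit $X \to LX$ is a cover and induces $L(X(b)) \simeq (LX)(b)$ for
      every boundary $b$.
    \item Let $B$ be complete. If $f\colon X \to B$ is $j$-surjective for $j<m$
      and induces equivalences $X(b) \simeq B(fb)$ for all $b \in \partial_mX$,
      then $LX \simeq B$.
  \end{enumerate}
\end{lemma}

A \emph{weak $n$-category} is a complete $B \in \Seg_n$ for which every $c_nB(b)$
is a set. Weak $n$-categories form an $(n+1,1)$-category $\Cat_n$. Thus $\Cat_1$
consists of categories, functors, and natural isomorphisms. We speak of
bicategories and tricategories when $n=2$ and $n=3$.

For $t \ge d$, call $Y \in \Seg_d$ \emph{$t$-bounded} if every $c_jY(b)$ is a
$(t-j)$-type. All values of such a $Y$ are $t$-types. Since the core of a weak
$t$-category is a $t$-type, each skeleton of a weak $n$-category is $n$-bounded.

\begin{lemma}[Truncation] \label{lem:truncation}
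  The inclusion of the $t$-bounded objects into $\Seg_d$ has a left adjoint
  $\tau_t$ preserving finite products. The unit $X \to \tau_tX$ exhibits
  $c_j(\tau_tX)(b)$ as $\tau_{\le t-j}\,c_jX(b)$ for every $b \in \partial_jX$.
  In particular, the unit is a cover.
\end{lemma}
\begin{proof}
  For $d=0$, take $\tau_{\le t}$. For $d>0$, the map $X_{p,\bullet} \to X_0^{p+1}$
  is classified by the functor $X_0^{p+1} \to \Seg_{d-1}$ sending
  $(x_0,\dots,x_p)$ to $\prod_i X(x_{i-1},x_i)$. Compose this functor with
  $\tau_{t-1}$. The composite lands in a $(t,1)$-category, so it factors uniquely
  through $(\tau_{\le t}X_0)^{p+1}$. Let $(\tau_tX)_{p,\bullet}$ be the total object
  of the resulting family.

  These steps are natural in $[p]$ and preserve finite products, so $\tau_tX$ is
  a Segal object. Its homs are $\tau_{t-1}X(x,y)$, which gives the description of
  its cells by induction. A map from $X$ to a $t$-bounded object $Y$ consists of
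  a map $X_0 \to Y_0$ and compatible fiberwise maps into families of
  $(t-1)$-bounded objects. Such data factor uniquely through both steps.
\end{proof}

\subsection{Transposition}

From now on, $m,r \ge 1$ and $n=m+r$. Except in Section~\ref{sec:diagrams} and
Lemma~\ref{lem:cellular}, where $d$ is arbitrary, we put $d=m-1$.

\begin{definition}[Internal higher category]
  An \emph{$(m \times r)$-category} is an $m$-fold Segal object in $\Cat_r$. It is
  \emph{groupoidal} if $u_dX$ takes values in $r$-types. We write
  $\Cat_{m\times r} = \Seg_m(\Cat_r)$.
\end{definition}

Comparing constancy conditions, an $n$-fold Segal space is the same as an object
of $\Seg_m(\Seg_r)$ whose $d$-skeleton takes values in spaces. Thus a groupoidal
$(m\times r)$-category is an $n$-fold Segal space, usually not complete.

\begin{construction}[Transposition]
  Let $\iota$ denote the core of a weak $r$-category. For
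  $X \in \Cat_{m\times r}$, put
  \[
    X^\flat = X|\iota u_dX, \qquad TX = L(X^\flat).
  \]
  Since $\iota$ is right adjoint to the inclusion of $r$-types, $X^\flat \to X$ is
  a coreflection onto the groupoidal objects. The $m$-fold homs of $X^\flat$ are
  fibers of $c_mX \to \partial_mX$, hence weak $r$-categories. By
  Lemma~\ref{lem:completion}(a), $TX$ is a weak $n$-category. We obtain a functor
  \[
    T\colon \Cat_{m\times r} \to \Cat_n
  \]
  that preserves finite products. This is the construction of underlying higher
  categories used in \cite{Hau18}, restricted to our setting.
\end{construction}

\begin{example}[Double categories]
  Up to equivalence, a $(1\times1)$-category is a pseudo double category in which
  the invertible arrows have companions, and $TX$ is its bicategory of objects,
  proarrows, and globular cells. The map $X^\flat \to TX$ carries an invertible
  arrow to its companion. In a groupoidal double category every arrow has both a
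  companion and a conjoint, so it is an equipment.
\end{example}

An \emph{algebraic theory} is a small $\infty$-category $\cT$ with finite products
and a set of objects, the \emph{sorts}, that generate it under finite products.
An \emph{algebra} in $\cC$ is a product-preserving functor $\cT \to \cC$, and
algebras form an $\infty$-category $\Alg(\cC)$. The $E_k$-algebras are an example
\cite{GGN15}. All the functors constructed above preserve finite products, so
they and the adjunctions between them lift to algebras. Properties such as being
a cover are imposed at each sort.

\begin{definition}[Exhaustive transposition]
  Transposition from $(m\times r)$-categories is \emph{exhaustive} for $\cT$ if
  $T\colon \Alg(\Cat_{m\times r}) \to \Alg(\Cat_n)$ is essentially surjective.
\end{definition}

\begin{proposition}[Internal structures as covers] \label{prop:covers}
  The assignment $X \mapsto (TX,\ u_dX \to u_dTX)$ is an equivalence from
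  groupoidal algebras in $\Cat_{m\times r}$ to pairs consisting of an algebra $B$
  in $\Cat_n$ and a cover of algebras $F \to u_dB$ such that $F$ takes values in
  $r$-types.
\end{proposition}
\begin{proof}
  Suppose first that there is no algebraic structure. The assignment lands in
  such pairs by Lemma~\ref{lem:completion}(a). Conversely, given a pair, form
  $B|F$ in $\Seg_m(\Seg_r)$. Its skeleton is $F$, and its object of $m$-cells is
  \[
    Z = B_{1,\dots,1,\bullet,\dots,\bullet} \times_{\partial_mB} \partial_mF
    \in \Seg_r.
  \]
  This is complete, being a limit of complete objects. It maps to the $r$-type
  $\partial_mF$ with weak $r$-categories as fibers. Consequently each $c_rZ(b)$
  maps, with discrete fibers, to an $r$-fold path space of $\partial_mF$, which is
  a set. So $Z$ is a weak $r$-category, and $B|F$ is a groupoidal
  $(m\times r)$-category.

  The pullback defining $B|F$ makes this construction right adjoint to the first.
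  The unit $X \to LX|u_dX$ is an equivalence on the skeleton. It is also an
  equivalence on the $m$-fold homs, which are already complete, and so it is an
  equivalence. The counit $L(B|F) \to B$ is an equivalence by
  Lemma~\ref{lem:completion}(b). Both constructions preserve finite products, so
  the equivalence passes to algebras.
\end{proof}

\section{From higher categories to internal categories}
\label{sec:criterion}

Proposition~\ref{prop:covers} reduces our problem to finding covers with little
homotopy. The natural candidates are built freely from cells, and we now show
that these are the only ones that need to be tried.

\subsection{Cellular algebras}

The functors $c_j$ and $\partial_j$ on $\Seg_d$ are corepresented by the free
$j$-cell $C_j$ and its boundary $\partial C_j$. The $\infty$-category
$\Alg(\Seg_d)$ is presentable, and evaluation at a sort $s$ has a left adjoint
$\Fr_s$. To \emph{attach $j$-cells} to an algebra is to take a pushout along a
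coproduct of maps $\Fr_s\partial C_j \to \Fr_sC_j$. An algebra is \emph{cellular}
if it is obtained from the initial algebra by finitely many such steps. Finite
coproducts of cellular algebras are cellular.

\begin{lemma}[Cellular algebras] \label{lem:cellular}
  \leavevmode
  \begin{enumerate}[(a),nosep]
    \item A cellular algebra $P$ can be built by attaching cells in increasing
      order of dimension, and each $u_jP$ is cellular.
    \item Any map from a cellular algebra lifts along any cover.
    \item Let $J$ be a poset and $P \to Y$ a map of $J$-diagrams in
      $\Alg(\Seg_d)$, with $P$ pointwise cellular. Then the map factors as
      $P \to P' \to Y$, with $P'$ pointwise cellular and $P' \to Y$ a pointwise
      cover.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) The functor $u_j$ on algebras is left adjoint to $\cosk$. It therefore
  preserves colimits, and it commutes with $\Fr_s$ because the right adjoints
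  commute. By \eqref{eq:cosk}, it preserves $\partial C_i \to C_i$ for $i \le j$
  and inverts this map for $i>j$. So $u_jP$ is cellular, and attaching $i$-cells
  leaves $u_{i-1}$ unchanged. The attaching map of an $i$-cell involves only
  $u_{i-1}$, so that cell can be moved ahead of any cells of dimension at
  least $i$.

  (b) Lift the cells one stage at a time.

  (c) Proceed for $j=0,\dots,d$ in turn. For each $a \in J$, each sort, and each
  component of $c_jY(a)\times_{\partial_jY(a)}\partial_jP(a)$, attach to $P$ the
  diagram freely generated at $a$ by a corresponding $j$-cell. At $a' \in J$, this
  attaches one $j$-cell if $a \le a'$ and does nothing otherwise. Since $u_{j-1}$
  is unchanged, the new map to $Y$ is pointwise $j$-surjective and remains
  $i$-surjective for $i<j$.
\end{proof}

\subsection{The criterion}

\begin{theorem}[Criterion for transposition] \label{thm:criterion}
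  For an algebraic theory $\cT$ and $m,r \ge 1$, the following are equivalent.
  \begin{enumerate}[(i),nosep]
    \item Transposition from $(m\times r)$-categories is exhaustive for $\cT$.
    \item The functor $T\colon \Alg(\Cat_{m\times r}) \to \Alg(\Cat_{m+r})$ is the
      localization at the maps it inverts.
    \item For every $j<m$, every cellular algebra $P$ in $\Seg_j$, and every
      boundary $b \in \partial_jP$ at any sort,
      \[
        \pi_i\bigl(c_jP(b)\bigr) = 0 \quad\text{for } r < i \le m+r-j,
      \]
      at all base points.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Localizations are essentially surjective, so (ii) implies (i).

  Assume (i), and let $P$ be as in (iii). Put $B = L\tau_nP$, extended constantly
  to $\Seg_n$. By Lemmas~\ref{lem:completion} and~\ref{lem:truncation}, $B$ is a
  weak $n$-category, and $c_jP(b) \to c_jB(b)$ is the $(n-j)$-truncation map. By
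  (i) and Proposition~\ref{prop:covers}, there is a cover $F \to u_dB$ with values
  in $r$-types. The map $P \to u_jB$ lifts to $u_jF$ by
  Lemma~\ref{lem:cellular}(b). So the truncation map factors through an $r$-type,
  which proves (iii).

  Now assume (iii). We first note that
  \begin{equation} \label{eq:small}
    \text{$\tau_nP$ takes values in $r$-types for every cellular
      $P \in \Alg(\Seg_d)$.}
  \end{equation}
  Indeed, (iii) applies to each $u_jP$. By Lemma~\ref{lem:truncation}, the fibers
  of $c_j\tau_nP \to \partial_j\tau_nP$ are then $r$-types, and \eqref{eq:small}
  follows by induction on $j$.

  The coreflection $X^\flat \to X$ is inverted by $T$, so it suffices to prove (ii)
  for the groupoidal algebras. We use Mazel-Gee's theorem \cite{MG19}, following
  the pattern of a lemma of Hinich \cite{Hin16}. It says that the localization of
  an $\infty$-category $\cC$ at $W$ is the $\infty$-category generated by the
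  simplicial space $[p] \mapsto |\Fun([p],\cC)^W|$. Here the superscript retains
  the transformations with components in $W$. In our case $\Fun([p],\cC)^W$ maps
  to the space of functors $\sigma\colon [p] \to \Alg(\Cat_n)$. It is enough to
  show that each fiber $\cK_\sigma$ is weakly contractible.

  By Proposition~\ref{prop:covers}, $\cK_\sigma$ is the $\infty$-category of
  pointwise covers $F \to u_d\sigma$ with values in $r$-types. By simplicial
  subdivision, any map from a sphere to $|\cK_\sigma|$ is represented by a functor
  from a finite poset $J$. We show that every such functor, including the one
  with $J$ empty, is connected to a constant functor by natural transformations.

  Regard the functor as a $(J\times[p])$-diagram $F$ over the diagram $Y$ obtained
  by making $u_d\sigma$ constant in $J$. Using Lemma~\ref{lem:cellular}(c), choose
  pointwise covers $P \to F$ and $P_\sigma \to u_d\sigma$ with pointwise cellular
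  domains. Make $P_\sigma$ constant in $J$, and factor $P \sqcup P_\sigma \to Y$
  through a pointwise cellular cover $P' \to Y$. Since $F$ and $Y$ are
  $n$-bounded, truncation gives a zigzag over $Y$:
  \[
    F \longleftarrow \tau_nP \longrightarrow \tau_nP' \longleftarrow
    \tau_nP_\sigma.
  \]
  Each term takes values in $r$-types, by \eqref{eq:small}. Each is a pointwise
  cover of $Y$, by Lemma~\ref{lem:truncation} and cancellation of covers. Thus the
  zigzag lies in $\Fun(J,\cK_\sigma)$, and its last term is constant.
\end{proof}

\subsection{Structure on bicategories}

When $m=1$, the criterion can be read directly from the theory.

\begin{corollary} \label{cor:m-one}
  Transposition from $(1\times r)$-categories is exhaustive for $\cT$ if and only
  if $\pi_{r+1}$ of every mapping space of $\cT$ vanishes. In particular, every
  $\cT$-algebra in bicategories comes from a $\cT$-algebra in double categories if
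  and only if the mapping spaces of $\cT$ have trivial $\pi_2$.
\end{corollary}
\begin{proof}
  The cellular algebras in spaces are the free algebras on sorted sets. Those on
  finite sets are the representables $\cT(x,-)$, and the others are filtered
  colimits of these.
\end{proof}

\begin{example}[Rig bicategories]
  Let $\Sym$ denote the free $E_\infty$-algebra. The free $E_\infty$-semiring on a
  set $S$ is $\Sym(\Sym S)$ \cite{GGN15}, which is a 1-type. So symmetric rig
  bicategories, defined as the algebras for this theory, are a localization of
  symmetric rig double categories. Their coherence data never need to be written
  out. The same holds for a monoidal bicategory together with an action on
  another bicategory, since the free algebras of that two-sorted theory are
  discrete.
\end{example}

\section{Spaces of string diagrams}
\label{sec:diagrams}

For $m>1$, we must understand cellular algebras with cells of positive
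dimension. Their cells are string diagrams, and we need the spaces of these
diagrams to be aspherical.

\begin{theorem}[Asphericity] \label{thm:coherence}
  Suppose $d+k \le 2$, or $d \le 1$ and $k=\infty$. Then every cellular
  $E_k$-algebra in $\Seg_d$ takes values in 1-types.
\end{theorem}

For $d=0$ this is classical, since the spaces $\Conf_q(\R^k)$ are 1-types for
$k=1,2,\infty$ \cite{FN62}. For $(d,k)=(1,0)$, a cellular object is the free
category on a graph. We treat $(2,0)$ and $(1,1)$ in Section~\ref{sec:planar} and
$(1,\infty)$ in Section~\ref{sec:symmetric}.

\subsection{Cube chains}

Let $L_{\mathrm S}$ be the reflection of simplicial spaces into Segal spaces. It
preserves finite products \cite{Rez01}, as well as coproducts of simplicial
spaces. A \emph{necklace} is a wedge $\Delta^{n_1}\vee\dots\vee\Delta^{n_p}$ of
simplices, its \emph{beads}, joined end to end. Necklaces and maps preserving both
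endpoints form a category $\Nec$. Barkan and Steinebrunner \cite{BS23}, extending
Dugger and Spivak \cite{DS11}, prove that
\begin{equation} \label{eq:necklace}
  (L_{\mathrm S}X)_0 = X_0, \qquad
  (L_{\mathrm S}X)_1 \simeq \colim_{N \in \Nec^\op}\Map(N,X), \qquad
  (L_{\mathrm S}X)(v,w) \simeq |\Nec_{/(X,v,w)}|.
\end{equation}

A precubical set $K$ has a triangulation $tK$, obtained by replacing each $q$-cube
with the nerve of $[1]^q$. A $p$-simplex of $tK$ is uniquely a $q$-cube of $K$, its
\emph{carrier}, with a function $\{1,\dots,q\} \to \{1,\dots,p\}$ recording the
step at which each coordinate changes. Following Ziemia\'nski \cite{Zie20}, a
\emph{cube chain} from $v$ to $w$ is a map
$\square^{\mathbf q} = \square^{q_1}\vee\dots\vee\square^{q_p} \to K$ with
endpoints $v,w$ and all $q_i \ge 1$. Cube chains and endpoint-preserving maps over
$K$ form a category $\Ch(K;v,w)$. A morphism into a chain refines each of its
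cubes by an ordered partition of the coordinates.

\begin{lemma}[Cube chains] \label{lem:chains}
  $(L_{\mathrm S}tK)(v,w) \simeq |\Ch(K;v,w)|$.
\end{lemma}
\begin{proof}
  Given a necklace $N \to tK$, take the carriers of its beads and omit those of
  dimension zero. This gives a cube chain through which $N$ factors. Maps of
  precubical sets preserve carriers, so the factorization is initial among
  factorizations through cube chains. We obtain a functor
  $\Nec_{/(tK,v,w)} \to \Ch(K;v,w)$. Its comma category over
  $\square^{\mathbf q} \to K$ is the category of endpoint-preserving maps
  $N \to t\square^{\mathbf q}$.

  The vertices in the image of such a map form a chain containing all the wedge
  points. Let $N^+ \subseteq t\square^{\mathbf q}$ be the necklace with these
  vertices and one bead in each cube. Let $N_0$ be the necklace of long diagonals
  of the cubes. The natural maps $N \to N^+ \leftarrow N_0$ contract the comma
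  category. The result follows from Quillen's Theorem~A and \eqref{eq:necklace}.
\end{proof}

\subsection{Planar diagrams}
\label{sec:planar}

Fix a graph $\Gamma$ and a set $G$ of generators $g\colon s(g) \Rightarrow t(g)$
between parallel paths in $\Gamma$, which may be empty. Let $K$ be the precubical
set whose $q$-cubes are the composable words
\[
  x_0\,g_1\,x_1\cdots g_q\,x_q,
\]
where the $x_i$ are paths and $g_i \in G$. The two faces in direction $i$ replace
$g_i$ by $s(g_i)$ and by $t(g_i)$. Apart from allowing empty paths, this is the
Squier complex of Guba and Sapir \cite{GS06}. The exchange moves used below are
those studied by Delpeuch and Vicary \cite{DV22}, and the relation between cube
chains and braids is due to Paliga and Ziemia\'nski \cite{PZ22}.

\begin{proposition} \label{prop:planar}
  Each space $|\Ch(K;v,w)|$ is a 1-type.
\end{proposition}
\begin{proof}
  Morphisms of cube chains preserve the total dimension $q$, so fix $q$. Let $E$
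  be the set of edge paths of length $q$ from $v$ to $w$. An edge $xgy$ is
  determined by its source, its generator $g$, and its offset $o=|x|$. We may
  thus write an element of $E$ as a sequence of pairs $(g_i,o_i)$. Put
  $b_i=|t(g_i)|$ and $\delta_i=|t(g_i)|-|s(g_i)|$.

  The \emph{leading path} of a cube applies its generators from left to right,
  and the \emph{trailing path} applies them from right to left. Either path
  determines the cube. A path is the leading path of a cube exactly when each
  generator acts to the right of the output of the previous one, that is, when
  $o_{i+1} \ge o_i+b_i$ for all $i$. Symmetrically, a path is the trailing path of
  a cube exactly when each consecutive pair of edges is the trailing path of a
  square.

  Let $\sigma_i$ be the partial injection of $E$ that is defined when
  $o_{i+1} \ge o_i+b_i$ and makes the replacement
  \[
    (g_i,o_i),\ (g_{i+1},o_{i+1}) \quad\longmapsto\quad
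    (g_{i+1},o_{i+1}-\delta_i),\ (g_i,o_i).
  \]
  It exchanges the leading path of a square for the trailing path. If
  $|i-j| \ge 2$, then $\sigma_i$ and $\sigma_j$ commute, and their composite is
  defined exactly where both are. For adjacent indices, say $1$ and $2$, the
  successive steps of the two sides of the braid relation require
  \begin{align*}
    \sigma_1\sigma_2\sigma_1:&\quad o_2 \ge o_1+b_1, \quad o_3 \ge o_1+b_1,
      \quad o_3-\delta_1 \ge o_2-\delta_1+b_2, \\
    \sigma_2\sigma_1\sigma_2:&\quad o_3 \ge o_2+b_2, \quad
      o_3-\delta_2 \ge o_1+b_1, \quad o_2 \ge o_1+b_1.
  \end{align*}
  In each line, the outer conditions say that $\sigma_1$ and $\sigma_2$ are both
  defined. They imply the middle condition, since $b_2 \ge 0$ and
  $b_2 \ge \delta_2$. Both composites then carry the leading path of a 3-cube to
  its trailing path. By the description of trailing paths, every path in the
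  images of both $\sigma_1$ and $\sigma_2$ arises in this way. Hence the positive
  braid monoid acts on $E$, and the action is confluent in the sense of
  Definition~\ref{def:confluent}.

  Send a cube chain to $(e,I)$, where $e$ concatenates the leading paths of its
  cubes and $I$ is the set of $i$ such that edges $i$ and $i+1$ lie in the same
  cube. This is a bijection onto the pairs for which $\sigma_i$ is defined at $e$
  for all $i \in I$. A refinement with block structure $I' \subseteq I$ is
  specified by the order $\rho$ in which it applies the generators. The possible
  $\rho$ are the permutations that preserve the blocks of $I$ and increase on the
  blocks of $I'$. In the notation of Appendix~\ref{sec:braids}, their positive
  lifts are exactly the braids $\alpha$ with
  $\alpha\Delta_{I'} \preceq \Delta_I$.

  The path of the refined chain is $e\alpha$, by induction on the length of
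  $\rho$. Composition of refinements multiplies the permutations and adds their
  lengths, so it multiplies the braids. Thus the chains of total dimension $q$
  form the category $\cC(E)$ of Definition~\ref{def:confluent}, and
  Proposition~\ref{prop:braids} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coherence} for $(d,k)=(2,0)$ and $(1,1)$]
  By Lemma~\ref{lem:cellular}(a), a cellular $P \in \Seg_2$ is obtained from the
  free category on a graph $\Gamma$ by attaching a set $G$ of 2-cells. Form the
  same pushout $Z$ in the larger $\infty$-category $\Fun(\Delta^\op,\Seg_1)$, so
  that $P$ is the reflection of $Z$ into $\Seg_2$.

  In simplicial degree $p$, the map $\partial C_2 \to C_2$ adjoins one free arrow
  for each of the $p$ nonconstant maps $[p] \to [1]$. So $Z_{\bullet,p}$ is the free
  category on $\Gamma \sqcup (G\times\{1,\dots,p\})$. In other words, $Z$ is a
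  simplicially enriched category whose simplicial set of arrows is $tK$. Apply
  $L_{\mathrm S}$ in the second variable. As $L_{\mathrm S}$ preserves finite
  products and coproducts, the result is still Segal in the first variable, and
  it is therefore $P$. Hence $c_0P$ and $c_1P$ are sets. The spaces $c_2P(v,w)$ are
  1-types by Lemma~\ref{lem:chains} and Proposition~\ref{prop:planar}.

  For a cellular $E_1$-algebra in $\Seg_1$, form the defining pushout in
  $E_1$-algebras in simplicial spaces. In degree $p$ it is the free monoid on
  $\Gamma \sqcup (G\times\{1,\dots,p\})$, where $\Gamma$ is the set of 0-cells,
  viewed as a graph with one vertex. This is again $tK$. Since $L_{\mathrm S}$
  preserves finite products, it induces the reflection on algebras. So the
  cellular algebra is $L_{\mathrm S}tK$, and the same results apply.
\end{proof}

\subsection{Symmetric diagrams}
\label{sec:symmetric}

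The remaining case is a form of the familiar description of free props by
acyclic graphs; compare \cite{BS22}. We include a direct proof.

For a finite poset $V$, let $K_V$ be the precubical set whose cubes are pairs of a
down-set $I \subseteq V$ and a set of minimal elements of $V \setminus I$. The
coordinates are ordered by any fixed linear order on $V$. The $p$-simplices of
$tK_V$ are the chains of down-sets $I_0 \subseteq \dots \subseteq I_p$ such that
$I_p \setminus I_0$ is an antichain.

\begin{lemma} \label{lem:heights}
  The space $(L_{\mathrm S}tK_V)(\emptyset,V)$ is contractible.
\end{lemma}
\begin{proof}
  The category $\Ch(K_V;\emptyset,V)$ is the refinement poset of those ordered
  partitions of $V$ in which $v<v'$ forces $v$ into an earlier block than $v'$.
  Let $H$ be the nonempty convex set of strictly increasing functions $V \to \R$.
  Taking level sets maps $H$ to this poset. The preimage of the set of
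  refinements of any one partition is open, convex, and nonempty. By McCord's
  theorem \cite{McC66}, the poset is weakly equivalent to $H$. Now use
  Lemma~\ref{lem:chains}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coherence} for $(d,k)=(1,\infty)$]
  Let $P$ have a set $S$ of generating objects and a set $G$ of generating arrows
  between words in $S$. As above, $P=L_{\mathrm S}X$, where $X$ is the defining
  pushout formed in $E_\infty$-algebras in simplicial spaces. Thus
  $X_p = \Sym(S \sqcup G\times\{1,\dots,p\})$, and $P_0=\Sym S$ is a 1-type.

  A \emph{diagram} $D$ has a finite set of boxes labeled in $G$ and a finite set of
  wires labeled in $S$. It also has label-preserving injections from the input
  ports of the boxes to the wires and from the output ports to the wires. We
  require that there be no directed cycle, so that the boxes form a poset $V(D)$.
  Diagrams form a groupoid $\mathcal G$, and we will show $P_1 \simeq \mathcal G$.

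  For down-sets $I \subseteq I'$, let $D[I,I']$ be the following subdiagram. Its
  boxes are those in $I'\setminus I$. Its wires are those whose source box, if
  any, is in $I'$ and whose target box, if any, is not in $I$.

  Consider the groupoid of diagrams in which no wire joins two boxes, equipped
  with a function $h$ from the boxes to $\{1,\dots,p\}$. As $p$ varies, these form a
  simplicial groupoid, symmetric monoidal under disjoint union: an operator
  $\theta\colon [p'] \to [p]$ passes to
  $D[\{h \le \theta(0)\},\{h \le \theta(p')\}]$ and relabels the steps. Bare wires
  and single boxes determine a map of algebras from $X$ to this simplicial
  groupoid. It is an equivalence in each degree, because every such diagram is a
  disjoint union of bare wires and single boxes, and these have no
  automorphisms. We identify $X$ with this model.

  For any diagram $D$, sending $I_0 \subseteq\dots\subseteq I_p$ to $D[I_0,I_p]$,
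  with its boxes labeled by their steps, defines a map $tK_{V(D)} \to X$. This is
  natural in $D \in \mathcal G$. Hence there is a map, natural in the necklace $N$,
  \[
    \colim_{D \in \mathcal G}\ \Map_{\emptyset,V(D)}(N,tK_{V(D)})
    \longrightarrow \Map(N,X),
  \]
  where the subscript prescribes the endpoints. A point of the target is a
  sequence of layers, one for each bead, with bijections between the final wires
  of each layer and the initial wires of the next. The map cuts a diagram into
  such layers, and gluing along the bijections is inverse to it. Take the colimit
  over $N$ and interchange the two colimits. By \eqref{eq:necklace} and
  Lemma~\ref{lem:heights}, we get
  $P_1 \simeq \colim_{\mathcal G} * = \mathcal G$, a 1-type.
\end{proof}

\section{Transposing monoidal structure}
\label{sec:monoidal}

We now construct the two obstructions and assemble the classification. A
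$j$-fold Segal space $X$ with a chosen object $x$ has an $E_j$-algebra
$\Omega^j(X,x)$ of $j$-cells on the iterated identity of $x$. Conversely, an
$E_j$-algebra $A$ has a delooping $\mathbf B^jA \in \Seg_j$, with contractible
spaces of lower cells and $\Omega^j\mathbf B^jA \simeq A$. Both functors preserve
finite products. By Dunn additivity \cite[Theorem 5.1.2.2]{HA}, they therefore
pass between $E_k$-algebras in $\Seg_j$, based at the unit, and
$E_{k+j}$-algebras in spaces.

We also use Hilton's theorem \cite{Hil55}. For $\ell \ge 2$, the group $\pi_i$ of a
wedge of at least two $\ell$-spheres is a direct sum of groups
$\pi_i(S^{w(\ell-1)+1})$, in which every $w \ge 1$ occurs. In particular, such a
wedge of 2-spheres has $\pi_i \neq 0$ for all $i \ge 2$.

\subsection{The obstruction from configuration spaces}

\begin{proposition}[Configuration obstruction] \label{prop:conf}
  Let $k$ be finite, and suppose that transposition from
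  $(m\times r)$-categories is exhaustive for $E_k$. Then
  $\pi_i\Conf_q(\R^{k+j})=0$ whenever $j<m$, $k+j \ge 1$, and $r<i \le n-j$.
\end{proposition}
\begin{proof}
  Let $A$ be the free $E_{k+j}$-algebra on $q$ generators, and put
  $B=L\tau_n\mathbf B^jA$. This is a $k$-tuply monoidal weak $n$-category with
  $\Omega^jB \simeq \tau_{\le n-j}A$. Choose a cover $F \to u_dB$ with values in
  $r$-types. Base $F$ at its unit or, if $k=0$, at a lift of the base point of $B$.

  The map $\Omega^jF \to \Omega^jB$ is a map of $E_{k+j}$-algebras that is
  surjective on components. Lifting the generators, we see that
  $A \to \tau_{\le n-j}A$ factors through the $r$-type $\Omega^jF$. Finally,
  $\Conf_q(\R^{k+j})$ is a union of components of $A$, namely the part in which each
  generator occurs once.
\end{proof}

\begin{example}[Fundamental groupoids]
  The same lifting argument applies to the fundamental 5-groupoid of a space $Y$.
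  If it arises from a $(4\times1)$-category, then for all $a,b \in \pi_3Y$ the
  induced map $S^2 \simeq \Conf_2(\R^3) \to \Omega^3\tau_{\le5}Y$ is null. This map
  represents the Whitehead product $[a,b] \in \pi_5Y$. So the fundamental
  5-groupoid of $S^3 \vee S^3$ does not arise by transposition from $\Cat$.
\end{example}

\subsection{The obstruction from a four-cycle}

Proposition~\ref{prop:conf} says nothing about symmetric monoidal structure,
whose configuration spaces are contractible. There the obstruction comes from
the interaction between the tensor product and the composition of 2-cells.

\begin{proposition}[Four-cycle obstruction] \label{prop:cycle}
  Let $m \ge 3$ and $r \ge 1$. There is a symmetric monoidal weak $(m+r)$-category
  that does not arise from an $E_k$-algebra in $(m\times r)$-categories for any
  $2 \le k \le \infty$.
\end{proposition}
\begin{proof}
  Let $\Sigma=\mathbb Z/4$, with \emph{edges} $e_i=\{i,i+1\}$. For a set $J$ of
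  edges, let $M_J$ be the space of functions $z\colon J \to (0,1)^2$ such that
  $z_e \neq z_{e'}$ whenever $e$ and $e'$ are distinct and meet. Write $M$ for the
  space in which all four edges occur.

  \emph{The homotopy of $M$.} Identify the open square with $\C$. The differences
  $z_{e_{i+1}}-z_{e_i}$ are four nonzero numbers with sum zero, so
  \[
    M \cong \C \times \C^\times \times
    \{(u,v) \in (\C^\times)^2 : 1+u+v \neq 0\}.
  \]
  The last factor is the complement of four lines in general position in
  $\C P^2$. By Hattori's theorem \cite{Hat75}, it is homotopy equivalent to the
  2-skeleton of the 3-torus. Its universal cover is the 2-skeleton of the unit
  cubulation of $\R^3$, which is equivalent to an infinite wedge of 2-spheres.
  Hence $\pi_{r+1}M \neq 0$.

  \emph{The example.} For $S \subseteq \Sigma$, put
  $A(S)=\{0\}\sqcup\coprod_J M_J$, where $J$ ranges over the sets of edges contained
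  in $S$. The little squares operad acts on $A(S)$ by placing configurations in the
  squares. The result is declared to be $0$ if an input is $0$ or if an edge would
  occur twice. For disjoint $S$ and $S'$, superposition of configurations, with $0$
  absorbing, is a map of algebras
  \[
    A(S)\times A(S') \to A(S \cup S').
  \]
  Adjoin an absorbing index $\bot$, with $A(\bot)$ a point, to receive the products
  of overlapping subsets. These maps are strictly associative, commutative, and
  unital. They make $\coprod_S \mathbf B^2A(S)$, with $S=\bot$ included, an
  $E_\infty$-algebra in $\Seg_2$.

  Put $\bar A(S)=\tau_{\le n-2}A(S)$ and $B=\coprod_S\mathbf B^2\bar A(S)$. The
  invertible elements of each $\bar A(S)$ form a single contractible component, so
  $B$ is complete. Thus $B$ is a symmetric monoidal weak $n$-category whose space
  of objects is a set.

  \emph{What a cover would provide.} Suppose $F \to u_dB$ is a cover of
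  $E_k$-algebras with values in $r$-types. Note that $d \ge 2$. Choose objects
  $x_i$ of $F$ over the singletons $\{i\}$, and put
  $x=(x_0\otimes x_1)\otimes(x_2\otimes x_3)$. Let $W_i$ be the free $E_2$-algebra on
  one generator. Map it to $A(e_i)$ by sending the generator into the contractible
  space $M_{\{e_i\}}$. By 2-surjectivity, the composite $W_i \to \bar A(e_i)$ lifts to
  $\Omega^2(F,x_i\otimes x_{i+1})$.

  Tensoring gives a map of $E_2$-algebras $W_0\times W_2 \to \Omega^2(F,x)$. Since
  $k \ge 2$, there is a path from $(x_1\otimes x_2)\otimes(x_3\otimes x_0)$ to $x$, so
  we also get a map $W_1\times W_3 \to \Omega^2(F,x)$. The image of this path in $B$
  is constant. Both maps therefore lie over the maps to $\bar A(\Sigma)$ given by
  superposition. Writing
  \[
    Q = (W_0\times W_2) \sqcup (W_1\times W_3)
  \]
  for the coproduct of $E_2$-algebras, we conclude that the canonical composite
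  $Q \to A(\Sigma) \to \bar A(\Sigma)$ factors through the $r$-type $\Omega^2(F,x)$.

  We will show that the inclusion $M \to A(\Sigma)$ factors through $Q$ up to
  homotopy. Then $M \to \tau_{\le n-2}M$ factors through an $r$-type. This is
  impossible, because $\pi_{r+1}M \neq 0$ and $r+1 \le n-2$. So there is no such
  cover, and Proposition~\ref{prop:covers} finishes the proof.

  \emph{Factoring through $Q$.} Represent $W_0\times W_2$ and $W_1\times W_3$ by
  cofibrant algebras $R$ and $R'$ over the little squares operad. Then $Q$ is
  their strict coproduct, and we have strict maps
  $R \to A(e_0)\times A(e_2)$ and $R' \to A(e_1)\times A(e_3)$.

  Let $\mathcal U$ be the poset of finite families of little squares with disjoint
  interiors, each square colored even or odd. Put $c \le c'$ when each square of
  $c$ lies in a square of $c'$ of the same color. For $c$ with $a$ even and $a'$ odd
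  squares, put $\Phi_c=R^a\times(R')^{a'}$. The operad action makes $\Phi$ a
  functor on $\mathcal U$ and gives a cocone $\Phi_c \to Q$. Let
  $\Phi^1_c \subseteq \Phi_c$ be the union of the components in which each of the
  four generators occurs exactly once in total. This is a subfunctor.

  Let $U_c \subseteq M$ be the open set where $z_{e_0},z_{e_2}$ lie inside even
  squares and $z_{e_1},z_{e_3}$ lie inside odd squares. It is homeomorphic to the
  analog of $\Phi_c^1$ formed from $A(e_0)\times A(e_2)$ and $A(e_1)\times A(e_3)$.
  The map $W_i \to A(e_i)$ is an equivalence on the components in which the
  generator occurs at most once. Hence $\Phi_c^1 \to Q \to A(\Sigma)$ restricts to a
  weak equivalence $\Phi^1_c \to U_c$.

  Every even edge meets every odd edge, so in each $z \in M$ the even points are
  distinct from the odd points. Taking small squares around the points shows that
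  $\{c : z \in U_c\}$ is nonempty and codirected, hence weakly contractible. By the
  Seifert--van Kampen theorem \cite[Theorem A.3.1]{HA}, $\colim_c U_c \simeq M$.
  The map $M \simeq \colim_c\Phi^1_c \to Q$ is the required factorization.
\end{proof}

\subsection{The classification}

\begin{theorem}[The reach of transposition] \label{thm:classification}
  Let $m,r \ge 1$, $n=m+r$, and $0 \le k \le \infty$. Consider transposition from
  $k$-tuply monoidal $(m\times r)$-categories to $k$-tuply monoidal weak
  $n$-categories.
  \begin{enumerate}[(a),nosep]
    \item It is exhaustive if $m+k \le 3$, or if $m \le 2$ and $k \ge n+2$.
    \item It is not exhaustive if $m+k \ge 4$ and either $k \le 3$ or $m \ge 3$.
    \item For $m=1$ and $3 \le k<\infty$, it is exhaustive if and only if
      \[
        \pi_{r+1}\bigl(S^{w(k-2)+1}\bigr)=0 \quad\text{for all } w \ge 1.
      \]
    \item For $m=2$ and $4 \le k \le n+1$, it is not exhaustive unless
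      $\pi_{r+1}(S^{k-1})$, $\pi_{r+2}(S^{k-1})$, and $\pi_{r+1}(S^k)$ all vanish.
  \end{enumerate}
  Whenever it is exhaustive, it is a localization.
\end{theorem}
\begin{proof}
  The last statement is part of Theorem~\ref{thm:criterion}.

  (a) If $m+k \le 3$, or if $m \le 2$ and $k=\infty$, then
  Theorem~\ref{thm:coherence} applies in each dimension $j<m$ and verifies
  condition (iii) of Theorem~\ref{thm:criterion}. Both $\Cat_n$ and
  $\Cat_{m\times r}$ are $(n+1,1)$-categories. So for $k \ge n+2$, their
  $E_k$-algebras are the same as their $E_\infty$-algebras
  \cite[Corollary 5.1.1.7]{HA}.

  For the other parts, recall that for $\ell \ge 3$ the fibration
  $\Conf_{q+1}(\R^\ell) \to \Conf_q(\R^\ell)$ has a section, and its fiber is
  equivalent to a wedge of $q$ spheres of dimension $\ell-1$ \cite{FN62}. Combining
  this with Hilton's theorem, for $i \ge 2$ we have
  \begin{equation} \label{eq:spheres}
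    \pi_i\Conf_q(\R^\ell)=0 \text{ for all } q
    \iff \pi_i\bigl(S^{w(\ell-2)+1}\bigr)=0 \text{ for all } w \ge 1.
  \end{equation}

  (b) If $k \le 3$ and $m+k \ge 4$, take $j=3-k<m$ and $i=r+1$ in
  Proposition~\ref{prop:conf}. The right side of \eqref{eq:spheres} fails for
  $\ell=3$ and $w=r$. If $k \ge 4$ and $m \ge 3$, use
  Proposition~\ref{prop:cycle}.

  (c) The free $E_k$-algebra on a set $S$ is
  $\coprod_q(\Conf_q(\R^k)\times S^{\times q})/\Sigma_q$. For $S$ nonempty, its
  components have the same higher homotopy groups as the configuration spaces.
  Apply Corollary~\ref{cor:m-one} and \eqref{eq:spheres}.

  (d) Take $q=2$ and $(j,i)=(0,r+1)$, $(0,r+2)$, and $(1,r+1)$ in
  Proposition~\ref{prop:conf}.
\end{proof}

\begin{corollary}[The periodic table] \label{cor:table}
  For $n \ge 2$ and $0 \le k \le \infty$, the following are equivalent.
  \begin{enumerate}[(i),nosep]
    \item Every $k$-tuply monoidal weak $n$-category arises by transposition from
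      a $k$-tuply monoidal $(n-1)$-category internal to $\Cat$.
    \item Transposition exhibits the $\infty$-category of the former as a
      localization of the $(2,1)$-category of the latter.
    \item Either $n+k \le 4$, or $n \le 3$ and $k \ge n+2$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Take $r=1$ in Theorem~\ref{thm:classification}. Parts (a) and (b) settle every
  case except $(n,k)=(3,4)$. That case fails by (d), since $\pi_3(S^3) \neq 0$.
\end{proof}

\begin{example}[Symmetric monoidal 4-categories]
  By parts (a) and (b) of the theorem, every symmetric monoidal weak 4-category
  arises from a 2-category internal to symmetric monoidal bicategories, but not
  every one arises from a 3-category internal to symmetric monoidal categories.
\end{example}

\begin{example}[Sporadic cases]
  Since $\pi_{10}(S^6)=0$ \cite{Tod62}, part (c) shows that every 7-tuply monoidal
  weak 10-category arises from a 7-tuply monoidal $(1\times9)$-category, although
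  the stable range only begins at $k=12$. The same statement is false for $k=8$,
  since $\pi_{10}(S^7)=\mathbb Z/24$. More generally, whenever the stable $s$-stem
  vanishes, part (c) gives exhaustive cases with $k \ge s+3$ and $r=k+s-2$.
\end{example}

\begin{remark}[What remains]
  Theorem~\ref{thm:classification} leaves open only those cases of (d) in which
  all three homotopy groups vanish. We do not know whether there are any. If so,
  Theorem~\ref{thm:criterion} still reduces them to a question about cellular
  $E_k$-algebras in $\Seg_1$, but we have not answered that question.
\end{remark}

\appendix

\section{Partial actions of positive braids}
\label{sec:braids}

This appendix proves the result used in Proposition~\ref{prop:planar}. The
argument adapts Deligne's proof that complexified simplicial arrangements have
aspherical complements \cite{Del72} to braids that are only partially defined.

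Let $\Br_q$ be the braid group and $\Br_q^+$ the monoid of positive braids, with
generators $\sigma_1,\dots,\sigma_{q-1}$. Write $\alpha \preceq \beta$ if
$\beta=\alpha\gamma$ for a positive braid $\gamma$. We need the following classical
facts \cite{Gar69,Del72}.
\begin{itemize}[noitemsep]
  \item The monoid $\Br^+_q$ embeds in $\Br_q$, is graded by word length, and has
    an anti-automorphism fixing the generators.
  \item Any two elements have a join $\alpha\vee\beta$ for $\preceq$.
  \item Each permutation has a \emph{positive lift}, given by any reduced word,
    and lifts multiply when lengths add.
  \item For $I \subseteq \{1,\dots,q-1\}$, the join $\Delta_I$ of the $\sigma_i$ with
    $i \in I$ is the lift of the longest element of the parabolic subgroup $W_I$.
    Its prefixes are exactly the lifts of the elements of $W_I$.
\end{itemize}
It follows that $\alpha\Delta_{I'} \preceq \Delta_I$ exactly when $I' \subseteq I$ and
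$\alpha$ is the lift of an element of $W_I$ that is shortest in its coset modulo
$W_{I'}$.

\begin{definition}[Confluent action] \label{def:confluent}
  Let $\Br_q^+$ act on the right of a set $E$ by partial injections, so that
  $\alpha\beta$ is defined at $e$ exactly when $\alpha$ is defined at $e$ and $\beta$
  is defined at $e\alpha$. The action is \emph{confluent} if every element in the
  domains of both $\sigma_i$ and $\sigma_j$ is in the domain of $\Delta_{\{i,j\}}$,
  and likewise for images.

  The category $\cC(E)$ has as objects the pairs $(e,I)$ such that $\sigma_i$ is
  defined at $e$ for all $i \in I$. A morphism $(e',I') \to (e,I)$ is a positive
  braid $\alpha$ with $e'=e\alpha$ and $\alpha\Delta_{I'} \preceq \Delta_I$.
  Composition is multiplication.
\end{definition}

\begin{lemma}[Joins] \label{lem:joins}
  In a confluent action, if $\alpha$ and $\beta$ are defined at $e$, then so is
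  $\alpha\vee\beta$.
\end{lemma}
\begin{proof}
  Induct on the length of $\gamma=\alpha\vee\beta$, for all $e$ at once. We may
  assume $\sigma_i \preceq \alpha$ and $\sigma_j \preceq \beta$ for some $i,j$. Then
  $\Delta=\Delta_{\{i,j\}}$ is defined at $e$ and is a prefix of $\gamma$.

  The braids $\sigma_i^{-1}\alpha$ and $\sigma_i^{-1}\Delta$ are defined at
  $e\sigma_i$, and their join is a prefix of $\sigma_i^{-1}\gamma$. By induction,
  $\alpha\vee\Delta$ is defined at $e$. In the same way, $\beta\vee\Delta$ is defined
  at $e$. So $\Delta^{-1}(\alpha\vee\Delta)$ and $\Delta^{-1}(\beta\vee\Delta)$ are
  defined at $e\Delta$. Their join is $\Delta^{-1}\gamma$, which is shorter than
  $\gamma$, and a last use of the induction hypothesis finishes the proof.
\end{proof}

For $\gamma \in \Br_q^+$, let $Q_\gamma$ be the poset of pairs $(\alpha,I)$ with
$\alpha$ positive and $\alpha\Delta_I \preceq \gamma$. It is ordered by inclusion of
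the intervals $[\alpha,\alpha\Delta_I]$.

\begin{lemma}[Intervals] \label{lem:intervals}
  The space $|Q_\gamma|$ is contractible.
\end{lemma}
\begin{proof}
  Induct on the length of $\gamma$. The poset $Q_1$ is a point. Otherwise, let
  $I=\{i : \sigma_i \preceq \gamma\}$, so that $\Delta_I \preceq \gamma$. Then
  $Q_\gamma$ is the union of the down-closed subposets
  \[
    R=Q_{\Delta_I} \qquad\text{and}\qquad
    R_i=\{(\alpha,I') \in Q_\gamma : \sigma_i \preceq \alpha\} \quad (i \in I).
  \]
  The poset $R$ has the greatest element $(1,I)$. For nonempty $J \subseteq I$,
  canceling $\Delta_J$ on the left gives
  \[
    \bigcap_{i\in J}R_i \cong Q_{\Delta_J^{-1}\gamma}, \qquad
    R\cap\bigcap_{i\in J}R_i \cong Q_{\Delta_J^{-1}\Delta_I},
  \]
  and these are contractible by induction. Thus $|Q_\gamma|$ is a finite union of
  subcomplexes all of whose intersections are contractible, so it is contractible.
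\end{proof}

\begin{proposition}[Asphericity of confluent actions] \label{prop:braids}
  For a confluent action, $|\cC(E)|$ is a 1-type.
\end{proposition}
\begin{proof}
  Order $V=E\times\Br_q$ by declaring $(e,\beta) \le (e\alpha,\beta\alpha)$ whenever
  the positive braid $\alpha$ is defined at $e$. By Lemma~\ref{lem:joins}, two
  elements with a common lower bound have a common upper bound. Induction along
  zigzags shows that any finite subset of a component of $V$ has an upper bound.
  Applying the same argument to the inverse action, by means of the
  anti-automorphism, shows that it also has a lower bound.

  Sending a morphism of $\cC(E)$ to its braid defines a functor to the group
  $\Br_q$. Let $Q \to \cC(E)$ be the associated covering. Its objects are the
  triples $(e,I,\beta)$ with $\beta \in \Br_q$, and a morphism $\alpha$ lifts to
  $(e\alpha,I',\beta\alpha) \to (e,I,\beta)$. By Lemma~\ref{lem:joins}, $\Delta_I$ is
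  defined at $e$. So $Q$ is the poset of intervals $[v,v\Delta_I]$ in $V$, ordered by
  inclusion.

  Finitely many such intervals in one component of $Q$ lie in one component of
  $V$, hence in a common interval $[v,v\gamma]$. Every prefix of $\gamma$ is defined
  at $v$, so the elements of $Q$ contained in $[v,v\gamma]$ form a copy of
  $Q_\gamma$. By Lemma~\ref{lem:intervals}, every finite subcomplex of a component
  of $|Q|$ therefore lies in a contractible subcomplex. Thus $|\cC(E)|$ has a
  covering space with contractible components, and it is a 1-type.
\end{proof}

\begin{thebibliography}{GGN15}
\small

\bibitem[BD95]{BD95} J.~C. Baez and J.~Dolan. Higher-dimensional algebra and
topological quantum field theory. \emph{J. Math. Phys.} 36 (1995).

\bibitem[BL26]{BL26} J.~Bourke and G.~Lobbia. Semi-strict 4-categories as
enriched categories. arXiv:2610.31448.

\bibitem[BS22]{BS22} S.~Barkan and J.~Steinebrunner. The equifibered approach to
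$\infty$-properads. arXiv:2211.02576.

\bibitem[BS23]{BS23} S.~Barkan and J.~Steinebrunner. Segalification and the
Boardman--Vogt tensor product. arXiv:2301.08650.

\bibitem[Del72]{Del72} P.~Deligne. Les immeubles des groupes de tresses
g\'en\'eralis\'es. \emph{Invent. Math.} 17 (1972).

\bibitem[DH12]{DH12} C.~L. Douglas and A.~G. Henriques. Internal bicategories.
arXiv:1206.4284.

\bibitem[DS11]{DS11} D.~Dugger and D.~I. Spivak. Rigidification of
quasi-categories. \emph{Algebr. Geom. Topol.} 11 (2011).

\bibitem[DV22]{DV22} A.~Delpeuch and J.~Vicary. Normalization for planar string
diagrams and a quadratic equivalence algorithm. \emph{Log. Methods Comput. Sci.}
18 (2022).

\bibitem[FN62]{FN62} E.~Fadell and L.~Neuwirth. Configuration spaces.
\emph{Math. Scand.} 10 (1962).

\bibitem[Gar69]{Gar69} F.~A. Garside. The braid group and other groups.
\emph{Quart. J. Math. Oxford} 20 (1969).

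\bibitem[GG09]{GG09} R.~Garner and N.~Gurski. The low-dimensional structures
formed by tricategories. \emph{Math. Proc. Cambridge Philos. Soc.} 146 (2009).

\bibitem[GGN15]{GGN15} D.~Gepner, M.~Groth, and T.~Nikolaus. Universality of
multiplicative infinite loop space machines. \emph{Algebr. Geom. Topol.} 15
(2015).

\bibitem[GH15]{GH15} D.~Gepner and R.~Haugseng. Enriched $\infty$-categories via
non-symmetric $\infty$-operads. \emph{Adv. Math.} 279 (2015).

\bibitem[GPS95]{GPS95} R.~Gordon, A.~J. Power, and R.~Street. Coherence for
tricategories. \emph{Mem. Amer. Math. Soc.} 117 (1995).

\bibitem[GS06]{GS06} V.~S. Guba and M.~V. Sapir. Diagram groups and directed
2-complexes: homotopy and homology. \emph{J. Pure Appl. Algebra} 205 (2006).

\bibitem[Hat75]{Hat75} A.~Hattori. Topology of $\C^n$ minus a finite number of
affine hyperplanes in general position. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA
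Math.} 22 (1975).

\bibitem[Hau18]{Hau18} R.~Haugseng. Iterated spans and classical topological
field theories. \emph{Math. Z.} 289 (2018).

\bibitem[Hil55]{Hil55} P.~J. Hilton. On the homotopy groups of the union of
spheres. \emph{J. London Math. Soc.} 30 (1955).

\bibitem[Hin16]{Hin16} V.~Hinich. Dwyer--Kan localization revisited.
\emph{Homology Homotopy Appl.} 18 (2016).

\bibitem[HS19]{HS19} L.~Wester Hansen and M.~Shulman. Constructing symmetric
monoidal bicategories functorially. arXiv:1910.09240.

\bibitem[Lur09]{Lur09} J.~Lurie. $(\infty,2)$-categories and the Goodwillie
calculus I. arXiv:0905.0462.

\bibitem[Lur17]{HA} J.~Lurie. \emph{Higher Algebra}. 2017.

\bibitem[Maz19]{MG19} A.~Mazel-Gee. The universality of the Rezk nerve.
\emph{Algebr. Geom. Topol.} 19 (2019).

\bibitem[McC66]{McC66} M.~C. McCord. Singular homology groups and homotopy groups
of finite topological spaces. \emph{Duke Math. J.} 33 (1966).

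\bibitem[Pao19]{Pao19} S.~Paoli. \emph{Simplicial Methods for Higher Categories}.
Springer, 2019.

\bibitem[Pat24]{Pat24} E.~Patterson. Transposing cartesian and other structure in
double categories. arXiv preprint, 2024.

\bibitem[PZ21]{PZ22} J.~Paliga and K.~Ziemia\'nski. Configuration spaces and
directed paths on the final precubical set. arXiv:2103.05336.

\bibitem[Rez01]{Rez01} C.~Rezk. A model for the homotopy theory of homotopy
theory. \emph{Trans. Amer. Math. Soc.} 353 (2001).

\bibitem[Shu10]{Shu10} M.~Shulman. Constructing symmetric monoidal bicategories.
arXiv:1004.0993.

\bibitem[Sim98]{Sim98} C.~Simpson. Homotopy types of strict 3-groupoids.
arXiv:math/9810059.

\bibitem[Ste26]{Ste26} R.~Stenzel. The higher algebra and geometry of monoidal
bicategories. arXiv:2602.14424.

\bibitem[Tod62]{Tod62} H.~Toda. \emph{Composition Methods in Homotopy Groups of
Spheres}. Princeton University Press, 1962.

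\bibitem[Zie20]{Zie20} K.~Ziemia\'nski. Spaces of directed paths on pre-cubical
sets II. \emph{J. Appl. Comput. Topol.} 4 (2020).

\end{thebibliography}

\end{document}
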